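\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tII}{\widetilde{I\!I}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Painlev\'e recurrences for elliptic hypergeometric integrals\\
without the $E_7$ transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains showed that for $t=q$ the Type II elliptic hypergeometric integral
satisfies a $W(E_8)$-invariant system of bilinear recurrences, and is
therefore a tau function for the elliptic Painlev\'e equation.  We give a
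short, self-contained proof of the full system, which needs neither the
$W(E_7)$ transformation of the integral nor a determinantal formula for it.
The main step writes a product of two of the integrals as a single
integral, which is visibly a theta function of degree one in an auxiliary
variable.
\end{abstract}

\section{Introduction}

In \cite{recur}, Rains studied the behavior of the Type II integral of
\cite{xforms} under translations by the root lattice
\[
\Lambda=\Lambda_{E_8}=\Lambda_{D_8}\cup(\omega+\Lambda_{D_8}),\qquad
\omega=(\tfrac12,\dots,\tfrac12),
\]
where $\Lambda_{D_8}$ consists of the vectors in
$\Z^8=\bigoplus_{0\le r\le7}\Z e_r$ with even coordinate sum.  We are
concerned with the case $t=q$.  Let $0<|p|,|q|<1$, and let
$\phi\in\Hom(\Lambda,\C^*)$ satisfy $\phi(\omega)=pq^{-n}$ for an integer
$n$, which we call the dimension.  Extend $\phi$ to $\Q^8$ by choosing
logarithms of its values on a basis, and put $t_r=\phi(e_r)$.  For $n\ge0$
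the renormalized integral is
\begin{equation}\label{eq:def}
\tII(\phi)=
\prod_{0\le r<s\le7}\Gamma^+(qt_rt_s)\;
\frac{\kappa^n}{2^nn!}
\int\prod_{1\le i<j\le n}\theta(z_i^{\pm1}z_j^{\pm1})
\prod_{1\le i\le n}
\frac{\prod_{0\le r\le7}\Gamma(q^{1/2}t_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\frac{dz_i}{2\pi\sqrt{-1}z_i},
\end{equation}
in the notation recalled below, and for $n<0$ one sets $\tII(\phi)=0$.  This
is the function $\tII_{q;p,q}$ of \cite{recur}.  Each variable runs over the
unit circle $\T$ when all $|q^{1/2}t_r|<1$.  For other parameters the
contour is deformed, which continues the integral meromorphically; see
\cite{xforms} or \cite[\S3]{isomono}.  Fixing a logarithm of $q$, we define
shifts by
\[
(\tau_v\phi)(w)=q^{\la v,w\ra}\phi(w),\qquad v,w\in\Q^8.
\]
The main theorem of \cite{recur} is the following.

\begin{thm}[{\cite[Theorem 5.1]{recur}}]\label{thm:main}
Suppose that the unit vectors $v_0,v_1,v_2\in\frac12\Lambda$ are congruent
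modulo $\Lambda$, and that $(\tau_{v_0}\phi)(\omega)\in pq^{\Z}$.  With
$\psi(x,y)=x^{-1}\theta(xy^{\pm1})$, one has
\begin{equation}\label{eq:main}
\sum_{0\le i\le2}
\frac{\tII(\tau_{v_i}\phi)\,\tII(\tau_{-v_i}\phi)}
     {\prod_{j\ne i}\psi(\phi(v_i),\phi(v_j))}=0.
\end{equation}
\end{thm}

It is understood that $v_i\ne\pm v_j$ for $i\ne j$, since otherwise a
denominator vanishes identically.  As $v_i\pm v_j$ are then nonzero lattice
vectors, the $v_i$ are orthogonal, and $v_i\pm v_j$ are roots.

The proof in \cite{recur} expresses the integral as a determinant, derives
three generalized Fay identities from the Pl\"ucker relations, and
specializes these to obtain three instances of \eqref{eq:main}.  The rest of
the system is reached through the $W(E_7)$-invariance of $\tII$, one of the
principal results of \cite{xforms}, together with a classification of the
triples into four orbits and a separate argument for the fourth.  A second
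proof is due to Noumi \cite{noumi}, who builds a tau function from its
values in dimensions $0$ and $1$ by a recursion theorem, writes it as a
Casorati determinant, and identifies the determinant with the integral.
That proof, like its lens version \cite{KY}, also relies on the $W(E_7)$
transformation, now for the univariate integral.

Our aim here is to prove the theorem directly from the definition
\eqref{eq:def}.  Equation \eqref{eq:main} says that, as $v$ runs over the
unit vectors of a coset, the products $\tII(\tau_v\phi)\tII(\tau_{-v}\phi)$
are the values at $\phi(v)$ of a single $BC_1$-symmetric theta function of
degree $1$.  For 70 of the 135 cosets we simply write that function down,
and the only nontrivial ingredient is one theta function identity, proved by
interpolation.  The other cosets follow by a formal argument with a
$5\times5$ antisymmetric matrix.  We assume no transformation or evaluation
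of elliptic hypergeometric integrals, not even the elliptic beta integral.
(The paper \cite{recur} also contains linear recurrences in low dimensions,
and four-term recurrences for $t=q^2$ and $t=q^{1/2}$.  These are separate
statements, which we do not treat.)

Several of the ideas have precedents.  The merging of two integrals into one
is modelled on the classical factorization of a Toeplitz determinant with
even symbol, that is, of an average over a unitary group into two averages
over orthogonal groups; see for instance \cite{BR}.  The device of undoing a
symmetrization and then shifting the contour is the adjointness argument of
\cite{xforms}, also used in \cite[\S3]{recur}.  That three of the five
Hirota equations on a cell of the $A_4$ lattice imply the others is well
known \cite{ABS}, and the deduction of some of the $E_8$ equations from
others is also a feature of \cite{noumi}.  We have not found Lemma
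\ref{lem:theta} or Proposition \ref{prop:product} in the literature.

Section 2 contains the theta function identity.  We integrate it in section
3 to obtain the first group of recurrences, and deduce the rest in section 4.

\medskip
\noindent{\bf Notation}

We write $\kappa=\prod_{k\ge1}(1-p^k)(1-q^k)$ and
\begin{align*}
\theta(x)=\theta_p(x)&=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\\
\Gamma(x)&=\prod_{j,k\ge0}(1-p^{j+1}q^{k+1}/x)(1-p^jq^kx)^{-1},\\
\Gamma^+(x)&=\prod_{i,j,k\ge0}(1-p^iq^{j+k}x)(1-p^{i+1}q^{j+k+2}/x).
\end{align*}
Several arguments, or signs $\pm$ in an argument, stand for a product.  The
following relations are immediate from the definitions:
\begin{gather*}
\theta(p/x)=\theta(x),\qquad \theta(px)=\theta(1/x)=-x^{-1}\theta(x),\\
\Gamma(qx)=\theta(x)\Gamma(x),\qquad
\Gamma^+(qx)=\Gamma(x)\Gamma^+(x),\qquad
\Gamma(z^{\pm2})^{-1}=\theta(z^2)\theta_q(z^{-2}).
\end{gather*}
A $BC_1$-symmetric theta function of degree $N$ is a holomorphic function on
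$\C^*$ with $f(1/z)=f(z)$ and $f(pz)=(pz^2)^{-N}f(z)$.  Unless it vanishes
identically, it has exactly $2N$ zeros modulo $p^\Z$.  The functions
$\theta(cz^{\pm1})$ and $\psi(z,c)=-\psi(c,z)$ are examples of degree $1$.

\section{A theta function identity}

For a set $A$ of parameter indices and a set $I$ of variable indices, put
$t_A=\prod_{r\in A}t_r$ and
\[
\Delta_A(I)=
\prod_{\substack{r,s\in A\\ r<s}}\theta(t_rt_s)
\prod_{r\in A,\ i\in I}\theta(t_rz_i^{\pm1})
\prod_{\substack{i,j\in I\\ i<j}}\theta(z_i^{\pm1}z_j^{\pm1}).
\]
Let $R_i$ denote the substitution $z_i\mapsto1/z_i$.

\begin{lem}\label{lem:theta}
Let $S=A\sqcup B$ have four elements, and let $N\ge0$ have the parity of
$|A|$.  Then
\begin{equation}\label{eq:theta}
\sum_{I,J}\Delta_A(I)\Delta_B(J)
=\prod_{1\le i\le N}(1+R_i)\;K(z_1,\dots,z_N),
\end{equation}
where the sum is over the decompositions $\{1,\dots,N\}=I\sqcup J$ with
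$2|I|+|A|=2|J|+|B|=N+2$, and
\[
K(z_1,\dots,z_N)=
\theta\Bigl(\frac{t_A}{z_1\cdots z_N},\frac{t_B}{z_1\cdots z_N}\Bigr)
\cdot\prod_{i\ne j}\theta(z_i/z_j)
\cdot\prod_{1\le i\le N}\frac{\prod_{r\in S}\theta(t_rz_i)}{\theta(z_i^2)}.
\]
\end{lem}

\begin{proof}
We use induction on $N$.  For $N=0$ both sides equal $\theta(t_A,t_B)$ if
$|A|=2$.  If $|A|\in\{0,4\}$, the sum is empty and $K$ has the factor
$\theta(1)=0$.

Let $N\ge1$, and regard both sides as functions of $z=z_N$, the other
variables and the parameters being generic.  Both are $BC_1$-symmetric theta
functions of degree $N$.  On the left, each term depends on $z$ through $N$
factors of the form $\theta(cz^{\pm1})$, because
$2(|I|-1)+|A|=2(|J|-1)+|B|=N$.  On the right, $z\mapsto pz$ multiplies the
three factors of $K$ by
\[
\frac{t_S}{p^2z^2(z_1\cdots z_{N-1})^2},\qquad
\frac{(z_1\cdots z_{N-1})^2}{(pz^2)^{N-1}},\qquad
\frac{p}{t_S}.
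\]
Thus $K$ has multiplier $(pz^2)^{-N}$, and each $R_i$ preserves this
property.  The right side has at worst simple poles, at the points
$z^2\in p^\Z$.  But its quotient by $\theta(cz^{\pm1})^N$, for generic $c$,
is an elliptic function invariant under $z\mapsto1/z$, and so has even order
at those points.  Hence there are no poles.

It is therefore enough to check \eqref{eq:theta} at the $N+3$ points $z=z_i$
($i<N$) and $z=t_a$ ($a\in S$), since with their reciprocals these give more
than $2N$ zeros of the difference.

For the first set of points we may by symmetry take $z_N=z_{N-1}=y$.  On the
left, a term vanishes unless one of $N-1,N$ lies in $I$ and the other in
$J$.  On the right, a term vanishes unless exactly one of $z_{N-1},z_N$ is
inverted.  Each side thus becomes
\[
2\prod_{r\in S}\theta(t_ry^{\pm1})\prod_{i\le N-2}\theta(y^{\pm1}z_i^{\pm1})
\]
times the same side of the identity in $N-2$ variables.

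For $z_N=t_a$ we may suppose that $a\in A$.  On the left, a term vanishes
unless $N\in J$.  On the right, a term vanishes if $z_N$ is inverted.  Let
primes refer to the data obtained by replacing $t_a$ with $1/t_a$ and moving
$a$ from $A$ to $B$.  Then $t'_{A'}=t_A/t_a$ and $t'_{B'}=t_B/t_a$, and with
$J'=J\setminus\{N\}$ the definitions give
\begin{align*}
\Delta_A(I)&=\Delta'_{A'}(I)
 \prod_{r\in A\setminus\{a\}}\theta(t_at_r)\prod_{i\in I}\theta(t_az_i^{\pm1}),\\
\Delta_B(J)&=\Delta'_{B'}(J')
 \prod_{r\in B}\theta(t_at_r)\prod_{i\in J'}\theta(t_az_i^{\pm1}),\\
K(z_1,\dots,z_{N-1},t_a)&=K'(z_1,\dots,z_{N-1})
 \prod_{r\in S\setminus\{a\}}\theta(t_at_r)\prod_{i<N}\theta(t_az_i^{\pm1}).
\end{align*}
The two sides acquire the same factor, which is invariant under every $R_i$.
Since $2|I|+|A'|=2|J'|+|B'|=N+1$, what remains is the identity in $N-1$
variables for the primed data.
\end{proof}

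\begin{rem}
For $N=1$ this is a form of the addition law, namely the univariate case of
\cite[Lemma 6.2]{xforms}.
\end{rem}

\section{Products of integrals}

In the situation of Theorem \ref{thm:main} we have
\begin{equation}\label{eq:bal}
\phi(\omega)=pq^{-N/2}
\end{equation}
for an integer $N$, and $\tau_v\phi$ has dimension $N/2-\la v,\omega\ra$.
The two dimensions in each term of \eqref{eq:main} add up to $N$, so the
theorem is trivial for $N<0$.  For fixed $N\ge0$ we take
$\log q,\log t_0,\dots,\log t_7$ as independent parameters, and define $p$
by \eqref{eq:bal}.  The conditions $|p|,|q|<1$ cut out a convex domain, and
\eqref{eq:main} is an identity of meromorphic functions there.  It may thus
be checked on the nonempty open subset where all $|t_r|<1$.

Split $\{0,\dots,7\}$ into two blocks $S$, $S'$ of size four, and define
\begin{align*}
\sigma_S&=q^{N/4}\phi\Bigl(\tfrac12\sum_{r\in S}e_r\Bigr),\\
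W_S(y)&=\theta_q(q^{1/2}y^{-2})
\prod_{r\in S}\Gamma(q^{3/4}t_ry,\,q^{1/4}t_r/y)
\prod_{r\in S'}\Gamma(q^{1/4}t_ry,\,q^{3/4}t_r/y),\\
C&=\prod_{\substack{r<s\\ \text{same block}}}\Gamma^+(qt_rt_s)^2
\prod_{r\in S,\ s\in S'}\Gamma^+(q^{1/2}t_rt_s,\,q^{3/2}t_rt_s).
\end{align*}
The theta function promised in the introduction is
\begin{equation}\label{eq:F}
F_S(\xi)=\frac{C\kappa^N}{N!}\int_{\T^N}
\theta\Bigl(\frac{\sigma_S\,\xi^{\pm1}}{y_1\cdots y_N}\Bigr)
\prod_{i\ne j}\theta(y_i/y_j)
\prod_{1\le i\le N}W_S(y_i)\frac{dy_i}{2\pi\sqrt{-1}y_i}.
\end{equation}
It is $BC_1$-symmetric of degree $1$ in $\xi$, because its integrand is.

\begin{prop}\label{prop:product}
Assume \eqref{eq:bal}, with $N\ge0$ and all $|t_r|<1$.  Let $v$ have one of
the forms $\frac12\sum_{r\in S}\pm e_r$, $\frac12\sum_{r\in S'}\pm e_r$,
with $N/2-\la v,\omega\ra\in\Z$.  Then
\[
\tII(\tau_v\phi)\,\tII(\tau_{-v}\phi)=F_S(\phi(v)).
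\]
\end{prop}

\begin{proof}
We have $W_S(1/y)=W_{S'}(y)$, and \eqref{eq:bal} says that
$\sigma_S\sigma_{S'}=p$.  Since $\theta(p/x)=\theta(x)$, inverting all the
$y_i$ in \eqref{eq:F} shows that $F_S=F_{S'}$.  We may thus assume that $v$
is supported on $S$, say
\[
v=\tfrac12\sum_{r\in A}e_r-\tfrac12\sum_{r\in B}e_r,\qquad S=A\sqcup B.
\]
The dimensions of $\tau_v\phi$ and $\tau_{-v}\phi$ are then $(N+2-|A|)/2$
and $(N+2-|B|)/2$.  The univariate factors of their integrands are
$w(z)\prod_{r\in A}\theta(t_rz^{\pm1})$ and
$w(z)\prod_{r\in B}\theta(t_rz^{\pm1})$ respectively, where
\[
w(z)=w(1/z)=\theta(z^2)\theta_q(z^{-2})
\prod_{r\in S}\Gamma(t_rz^{\pm1})\prod_{r\in S'}\Gamma(q^{1/2}t_rz^{\pm1}).
\]
Since $\Gamma^+(x,q^2x)=\theta(x)\Gamma^+(qx)^2$, the product of the two
$\Gamma^+$ prefactors is $C$ times one factor $\theta(t_rt_s)$ for each pair
$r<s$ contained in $A$ or in $B$.  Write the product of the two integrals as
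an integral over $\T^N$, and average over the ways of distributing the $N$
variables between them.  This gives
\[
\tII(\tau_v\phi)\,\tII(\tau_{-v}\phi)
=\frac{C\kappa^N}{2^NN!}\int_{\T^N}\sum_{I,J}\Delta_A(I)\Delta_B(J)
\prod_{1\le i\le N}w(z_i)\frac{dz_i}{2\pi\sqrt{-1}z_i},
\]
with the sum as in Lemma \ref{lem:theta}.  (If one dimension is negative,
the sum is empty and both sides vanish.)

Now apply the lemma.  The denominators of $K$ cancel against the factors
$\theta(z_i^2)$ of $w(z_i)$, so the $2^N$ terms can be integrated
separately, and by the symmetry of $w$ they contribute equally.  Hence
\[
\tII(\tau_v\phi)\,\tII(\tau_{-v}\phi)
=\frac{C\kappa^N}{N!}\int_{\T^N}K(z_1,\dots,z_N)
\prod_{1\le i\le N}w(z_i)\frac{dz_i}{2\pi\sqrt{-1}z_i}.
\]
The univariate factor of this integrand is
\[
\frac{w(z)\prod_{r\in S}\theta(t_rz)}{\theta(z^2)}
=\theta_q(z^{-2})\prod_{r\in S}\Gamma(qt_rz,t_r/z)
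 \prod_{r\in S'}\Gamma(q^{1/2}t_rz^{\pm1})
=W_S(q^{1/4}z),
\]
which has no poles in $1\le|z|\le|q|^{-1/4}$, and the other factors are
holomorphic.  We may therefore move the contours to $|z_i|=|q|^{-1/4}$ and
put $z_i=q^{-1/4}y_i$.  As $q^{N/4}t_A=\sigma_S\phi(v)$ and
$q^{N/4}t_B=\sigma_S/\phi(v)$, the result is $F_S(\phi(v))$.
\end{proof}

If $v\in\frac12\Lambda$ is a unit vector, then up to the order and signs of
the coordinates, $2v$ is one of
\[
(1,1,1,1,0,0,0,0),\qquad
(\tfrac32,\tfrac12,\dots,\tfrac12),\qquad
(2,0,\dots,0).
\]
We say accordingly that $v$ is of the first, second or third kind.
Congruent unit vectors are of the same kind.  Indeed, the second kind is
characterized by $2v\notin\Z^8$, and $2\Lambda\subset\Z^8$.  Also, a vector
congruent to $\frac12\sum_{r\in S}\pm e_r$ has coordinates in $\frac12+\Z$
throughout $S$ or throughout $S'$, so if it is a unit vector it has one of
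the two forms in Proposition \ref{prop:product}.  We can thus speak of the
kind of a triple.

\begin{cor}\label{cor:first}
Theorem \ref{thm:main} holds for triples of the first kind.
\end{cor}

\begin{proof}
We may take the parameters generic, with $N\ge0$ and all $|t_r|<1$.  Let $S$
be the support of $v_0$, and put $\xi_i=\phi(v_i)$.  By the proposition, the
three numerators in \eqref{eq:main} are $F_S(\xi_i)$.  Now
\[
\psi(\xi_1,\xi_2)F_S(\xi)+\psi(\xi_2,\xi)F_S(\xi_1)+\psi(\xi,\xi_1)F_S(\xi_2)
\]
has degree $1$ in $\xi$ and vanishes at $\xi_1^{\pm1}$ and $\xi_2^{\pm1}$,
so it is zero.  Setting $\xi=\xi_0$ gives \eqref{eq:main} with its
denominators cleared.
\end{proof}

\section{The remaining recurrences}

In this section $(i,j,k)$ runs over the cyclic permutations of $(0,1,2)$.
With its denominators cleared, \eqref{eq:main} asserts the vanishing of
\[
H(\phi;v_0,v_1,v_2)=\sum_{(i,j,k)}
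\psi(\phi(v_j),\phi(v_k))\,\tII(\tau_{v_i}\phi)\,\tII(\tau_{-v_i}\phi),
\]
an expression which does not change when any $v_i$ is negated.  We first
rewrite it as a pfaffian.  Put
$[\alpha]_\phi=\phi(-\alpha/2)\theta(\phi(\alpha))$.  This is odd in
$\alpha$, it is unchanged when $\phi$ is shifted by a vector orthogonal to
$\alpha$, and $\psi(\phi(u),\phi(v))=[u+v]_\phi[u-v]_\phi$.  Given points
$f_a\in\Q^8$ whose pairwise differences are roots and whose pairwise sums
lie in $v_0+\Lambda$, define an antisymmetric matrix by
\[
M_{ab}=[f_a-f_b]_{\tau_{f_a+f_b}\phi}\;\tII(\tau_{f_a+f_b}\phi),\qquad a\ne b.
\]
For any four such points $f_0,\dots,f_3$, set
\[
c=\tfrac12(f_0+f_1+f_2+f_3),\qquad u_i=\tfrac12(f_3+f_i-f_j-f_k).
\]
Then $u_j+u_k=f_3-f_i$ and $u_j-u_k=f_j-f_k$ are roots, so the $u_i$ are
congruent orthonormal vectors of $\frac12\Lambda$.  Since $f_3+f_i=c+u_i$
and $f_j+f_k=c-u_i$, we obtain
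\begin{equation}\label{eq:pf}
H(\tau_c\phi;u_0,u_1,u_2)=\sum_{(i,j,k)}M_{3i}M_{jk}.
\end{equation}
Up to sign, the right side is the pfaffian of $M$ on the four points.

\begin{lem}\label{lem:five}
Let $v_0,v_1,v_2$ be as in Theorem \ref{thm:main}, let $\alpha\ne\pm\omega$
be a root with $\la\alpha,v_i\ra=\frac12$ for all $i$, and put
$h=v_0+v_1+v_2-\alpha$.  Then the three vectors $\frac12(h+v_i)$ are unit
vectors of $\frac12\Lambda$.  If the theorem holds for every triple
containing one of them, then it holds for $v_0,v_1,v_2$.
\end{lem}

\begin{proof}
We may assume $N\ge0$.  Negating $\alpha$ and all the $v_i$ if necessary, we
may also assume $\la h,\omega\ra\le0$.  Consider the five points
\[
f_3=\tfrac12(v_0+v_1+v_2),\qquad f_4=f_3-\alpha,\qquad
f_i=v_i-f_3\quad(0\le i\le2).
\]
Their differences $v_j-v_k$, $v_j+v_k$, $v_j+v_k-\alpha$, $\alpha$ are
roots, and their sums lie in $v_0+\Lambda$.  For $f_0,\dots,f_3$ we have
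$c=0$ and $u_i=v_i$.  The triple attached to $f_j,f_k,f_3,f_4$ contains
$\frac12(f_3+f_4-f_j-f_k)=\frac12(h+v_i)$.  This proves the first claim, and
by hypothesis the pfaffian on those four points vanishes:
\[
M_{34}M_{jk}=M_{3j}M_{4k}-M_{3k}M_{4j}.
\]
Consequently, by \eqref{eq:pf},
\[
M_{34}\,H(\phi;v_0,v_1,v_2)
=\sum_{(i,j,k)}M_{3i}(M_{3j}M_{4k}-M_{3k}M_{4j})=0.
\]

It remains to see that the meromorphic function
$M_{34}=[\alpha]_{\tau_h\phi}\tII(\tau_h\phi)$ is not identically zero.  The
first factor vanishes only when $(\tau_h\phi)(\alpha)\in p^\Z$, which fails
generically because $\alpha$ is not a multiple of $\omega$.  The second
factor has dimension $N/2-\la h,\omega\ra\ge0$.  Take real logarithms, with
$0<q<1$ fixed and $t_0=\dots=t_7=\varepsilon$ small, so that
$p=q^{N/2}\varepsilon^4$.  Each $\Gamma^+$ in $\tII(\tau_h\phi)$ then has
its argument between $pq^2$ and $1$, and so is positive.  The contour is
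$\T$, on which the theta and gamma factors of the integrand occur in complex
conjugate pairs and vanish only on a set of measure zero.  Thus
$\tII(\tau_h\phi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:first} covers the triples of the first kind.

Suppose the triple is of the second kind.  The subgroup $\Lambda\cap\Z^8$
has index $2$ in $\Lambda$ and does not contain $2v_0$.  After changing the
signs of $v_1,v_2$ if necessary, we may therefore assume that the roots
$v_1-v_0$ and $v_2-v_0$ lie in $\Z^8$.  The three roots $\beta_i=v_j+v_k$
then lie outside $\Z^8$, so all their coordinates are $\pm\frac12$.  They
agree in at least four coordinates, because $\beta_0-\beta_1=v_1-v_0$ and
$\beta_0-\beta_2=v_2-v_0$ each have only two nonzero coordinates.  Choose
two coordinates $r,s$ in which they agree, and let $\alpha=\pm e_r\pm e_s$
have the same signs there as the $\beta_i$.  Then $\la\alpha,\beta_i\ra=1$
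for all $i$, and hence $\la\alpha,v_i\ra=\frac12$.  Moreover,
\[
h+v_i=\beta_j+(\beta_k-\alpha)
\]
is a sum of two vectors with all coordinates $\pm\frac12$, so its
coordinates lie in $\{0,\pm1\}$.  Each $\frac12(h+v_i)$ is thus of the first
kind, and Lemma \ref{lem:five} applies.

Finally, suppose the triple is of the third kind.  We may take the $v_i$ to
be coordinate vectors.  Let $\alpha$ be obtained from $\omega$ by changing
the signs of two of the other five coordinates.  Then
$\la\alpha,v_i\ra=\frac12$ and $h+v_i\notin\Z^8$.  Each $\frac12(h+v_i)$ is
thus of the second kind, and Lemma \ref{lem:five} applies again.
\end{proof}

As observed in \cite{recur}, the recurrences \eqref{eq:main} are the
bilinear form \cite[Theorem 5.2]{KMNOY} of Sakai's equation \cite{sakai}, so
we recover the following.

\begin{cor}[\cite{recur}]
The integrals \eqref{eq:def} form a tau function of the elliptic Painlev\'e
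equation.
\end{cor}

\begin{rem}
A reader who grants the $W(E_7)$-invariance of $\tII$, as \cite{recur} does,
can omit this section altogether.  The 135 cosets form two $W(E_7)$-orbits,
distinguished by the parity of $2\la v,\omega\ra$ \cite[\S3]{noumi}, and
both parities occur in Corollary \ref{cor:first}.
\end{rem}

The four-term recurrences of \cite{recur} for unit vectors likewise say that
certain products of integrals are values of a $BC_1$-symmetric theta
function, this time of degree $2$.  We do not know whether that function has
a representation as simple as \eqref{eq:F}.

\end{document}
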